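\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hg}{\mathbf{Hg}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
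\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Mumford--Tate groups of Lagrangian fibers in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Varvak classified the Mumford--Tate group of the very general fiber of a Lagrangian fibration of a primitive symplectic variety. We extend the non-isotrivial case of this classification to the fibers over a subvariety of the base of any codimension \(c\). Each non-constant isogeny factor has an explicit defect, which vanishes exactly when the factor is Hodge-generic, and we show that the defects sum to at most \(c\). Hyper-K\"ahler manifolds attain this bound for every \(c\). We also prove a form of Matsushita's maximal variation conjecture along subvarieties, and treat the singular fibers of hyper-K\"ahler manifolds.
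\end{abstract}

\maketitle

\section{Introduction}

We study how far the Mumford--Tate group of a Lagrangian fiber can drop along a subvariety of the base. We first fix some terminology.

\begin{definition}
Let \(X\) be a normal compact K\"ahler variety of dimension \(2g\).
\begin{enumerate}
\item \(X\) is {\bf symplectic} if its smooth locus carries a holomorphic symplectic form \(\sigma\) which extends to a resolution. It is {\bf primitive} if moreover \(H^1(X,\mathcal{O}_X)=0\) and \(\sigma\) spans the holomorphic 2-forms on the smooth locus.
\item A {\bf Lagrangian fibration} is a surjective morphism \(f:X\to B\) onto a normal projective variety, with connected fibers, which is smooth with Lagrangian fibers over a dense open set. We write \(B^\circ\) for the set of smooth points of \(B\) over which \(f\) is smooth.
\item The {\bf Hodge group} \(\Hg(A)\) of an Abelian variety is its special Mumford--Tate group, so that \(\mathbf{MT}(A)=\mathbb{G}_m\cdot\Hg(A)\). We call \(A\) {\bf Hodge-generic} if \(\Hg(A)=\Sp_{2\dim A}\).
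\end{enumerate}
\end{definition}

Suppose that \(X\) is primitive. Then the smooth fibers are Abelian varieties, and any normal K\"ahler base is automatically projective \cite[Theorem 2.10]{KL}. The period map of \(f\) is either constant or generically finite. This was conjectured by Matsushita, and proved by van Geemen--Voisin \cite{vGV} under genericity assumptions and by Bakker \cite{Bak} in general. In the first case the fiber is isogenous to a power of an elliptic curve \cite{KLM,Var25}. In the second case, Varvak \cite[Theorem 1.2]{Var26} showed that the very general fiber has Hodge group \((\Sp_{2g/k})^k\) for some \(k\).

Varvak's theorem concerns the complement of the Hodge locus, and other groups appear already along divisors (Example \ref{ex-picard}). To describe them, let \(Z\subseteq B^\circ\) be any irreducible algebraic subvariety. Over a finite cover of a dense open subset of \(Z\), the family of fibers is isogenous to a product of Abelian schemes
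\begin{equation}\label{eq-decomposition}
A_0\times A_1\times\cdots\times A_k.
\end{equation}
Here \(A_0\) is constant, and \(A_1,\dots,A_k\) are powers of pairwise non-isogenous, non-isotrivial families with simple very general fiber. We call \(A_1,\dots,A_k\) the {\bf moving factors} along \(Z\). The dimension and the Hodge group of a family always refer to its very general fiber.

\begin{definition}
Let \(A\) be a moving factor.
\begin{enumerate}
\item Let \(d(A)\) be the dimension of its period image. Let \(\mu(A)\) be \(\dim A\) minus the rank of the largest subbundle of its Hodge bundle which is flat for the Gauss--Manin connection.
\item For \(p>q\geq1\), we call \(A\) {\bf unitary of signature \((p,q)\)} if \(\End(A)_\Q\) is a CM field, the Hermitian space \(H^1(A,\Q)\) has signature \((p,q)\) at one archimedean place and is definite at all others, and the derived Hodge group is the full special unitary group.
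\item The {\bf defect} of \(A\) is
\[
\delta(A)=\begin{cases}
0 & \text{if \(A\) is Hodge-generic,}\\
q & \text{if \(A\) is unitary of signature \((p,q)\),}\\
\mu(A)/2 & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{definition}

We always have \(\mu(A)>0\), and \(\mu(A)=p+q\) in the unitary case. If the monodromy of \(A\) contains a non-trivial unipotent element, then \(\mu(A)=\dim A\); see \S\ref{sec-vhs}. Our main result is the following.

\begin{theorem}\label{main}
Let \(X\) be a symplectic variety which is primitive or projective, and let \(f:X\to B\) be a Lagrangian fibration. Let \(Z\subseteq B^\circ\) be an irreducible subvariety of codimension \(c\), with moving factors \(A_1,\dots,A_k\). Then
\[
\delta(A_1)+\cdots+\delta(A_k)\leq c.
\]
For very general \(z\in Z\) we have \(\Hg(X_z)=\Hg(A')\times\prod_{\delta(A_i)=0}\Sp_{2\dim A_i}\), where \(A'\) is the product of \(A_0\) and the factors of positive defect.
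\end{theorem}

For every \(c\), equality holds for some hyper-K\"ahler manifold (Example \ref{ex-hilbert}). Here are the main special cases.

\begin{corollary}\label{cor-main}
In the setting of Theorem \ref{main}, the following hold.
\begin{enumerate}
\item A moving factor with \(\mu(A_i)>2c\) is simple. It is either Hodge-generic or unitary of signature \((p,q)\) with \(q\leq c\).
\item If \(c=0\), all moving factors are Hodge-generic. If moreover \(X\) is primitive and \(f\) is not isotrivial, then \(\Hg(X_z)=(\Sp_{2g/k})^k\).
\item If \(c=1\), at most one moving factor is not Hodge-generic. Either it is an Abelian surface, or its real algebraic monodromy group has exactly one non-compact simple factor, which is isogenous to \(\SU(p,1)\) for some \(p\geq1\).
\end{enumerate}
\end{corollary}

Part (2) recovers the non-isotrivial case of Varvak's theorem, by an independent argument. The threshold \(2c\) in part (1) cannot be lowered (Example \ref{ex-diagonal}). The proof also extends the theorem of van Geemen--Voisin and Bakker to subvarieties.

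\begin{theorem}\label{moduli}
In the setting of Theorem \ref{main}, every moving factor with \(\mu(A_i)>c\) satisfies \(\mu(A_i)-c\leq d(A_i)\leq\mu(A_i)\).
\end{theorem}

When \(X\) is smooth, \(Z\) may also lie in the discriminant. The {\bf Abelian part} of a possibly singular fiber \(X_z\) is the Abelian variety, up to isogeny, whose first cohomology is \(\mathrm{gr}^W_1H^1(X_z,\Q)\).

\begin{theorem}\label{singular}
Let \(f:X\to B\) be a Lagrangian fibration of a hyper-K\"ahler manifold. Let \(Z\subseteq B\) be any irreducible subvariety, and let \(A\) be the family of Abelian parts of the general fibers over \(Z\). Then \(\dim Z\leq\dim A\leq g\), and Theorems \ref{main} and \ref{moduli} hold for \(A\) with \(c=\dim A-\dim Z\).
\end{theorem}

These results put no condition on \(A_0\), and \(\mu\) ignores flat summands of the Hodge bundle. We can remove both limitations under hypotheses on the transcendental lattice \(T\subseteq H^2(X,\Q)\), the smallest Hodge substructure whose complexification contains \(\sigma\).

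\begin{theorem}\label{general}
In the setting of Theorem \ref{main}, suppose that \(X\) is projective and primitive, and that \(\End_{\mathrm{Hdg}}(T)=\Q\). Put \(t=\dim T\).
\begin{enumerate}
\item The moving factors which are not Hodge-generic have total dimension at most \(2c\).
\item If \(2g<2^{\lfloor(t-1)/2\rfloor}\), their total dimension is at most \(2c-2\dim A_0\). In particular, \(\dim A'\leq2c\).
\end{enumerate}
\end{theorem}

Part (1) applies to a very general projective deformation of any Lagrangian fibered hyper-K\"ahler manifold with \(b_2\geq5\), for which \(t=b_2-2\). Part (2) then applies to the type \(OG10\), and to the types \(K3^{[g]}\) with \(g<512\). We do not claim that every group allowed by these bounds occurs.

\subsection*{Proof outline}

Contraction with \(\sigma\) embeds the tangent bundle of \(Z\) in the Hodge bundle, with corank \(c\). Project this embedding to the non-flat part of a moving factor \(A\). The key step is Theorem \ref{dichotomy}: the projection either vanishes or has the same kernel as the differential of the period map of \(A\). In the second case, \(d(A)\) is at most a Hodge number of a single irreducible representation of a simple factor of the monodromy group. Satake's classification then shows that the projection has rank at most \(\mu(A)/2\), unless \(A\) is Hodge-generic or unitary. Adding up the coranks gives Theorem \ref{main}.

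One inclusion between the two kernels is the argument of \cite{vGV,Bak}, carried out over \(Z\). For the other, we integrate the projection to a multivalued map on \(Z\), and show that its image has no infinitesimal symmetries. Differential invariants, in the sense of \'E.~Cartan, then show that its fibers are algebraic. This step is modeled on the Ax--Schanuel theorems of \cite{BT,BCFN}, but we prove what we need directly. Analogous rank statements for sections of Abelian schemes are due to Andr\'e--Corvaja--Zannier \cite{ACZ} and Gao \cite{Gao}. Satake's classification is also used in \cite{Var26}, there together with an analysis of degenerations, which we do not need.

In \S2 we collect preliminaries and examples. In \S3 we prove Theorem \ref{dichotomy}. The classification and its extension to singular fibers are in \S4, and Theorem \ref{general} is proved in \S5.

\section{Preliminaries}

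\subsection{Variations of Hodge structures of weight one}\label{sec-vhs}

Let \(Z\) be a smooth connected quasi-projective variety. By \emph{passing to a cover} we mean replacing \(Z\) by a connected finite \'etale cover of a dense Zariski open subset. We give the flat bundle of each local system its algebraic structure with regular singularities. Morphisms of local systems are then algebraic, and for a Gauss--Manin connection this is the usual algebraic structure \cite{Del70}.

Let \(\pi:A\to Z\) be an Abelian scheme with period map \(\cP\). Put \(V=R^1\pi_*\Q\), with flat bundle \(\cV\), Hodge bundle \(F^1\cV\), and Kodaira--Spencer map \(\theta:T_Z\to\Hom(F^1\cV,\cV/F^1\cV)\). After passing to a cover, the Zariski closure \(G\) of the monodromy is connected, and further covers do not change it. We always assume this.

The group \(G\) is semisimple and normal in \(\Hg(A)\) \cite{Del71,And}. By the theorem of the fixed part, \(\theta\) takes values in the Lie algebra of \(G\), and \(\cP\) is constant on any irreducible subvariety along which the monodromy is finite. As \(G\subseteq\Hg(A)\), the endomorphisms of the very general fiber extend over \(Z\). This gives the decomposition \eqref{eq-decomposition}.

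Now suppose that \(A\) is a single moving factor. By \cite[Proposition 1.13]{Del87}, the isotypic decomposition of the complex local system has the form
\[
V_\C=\bigoplus_\tau V_\tau,\qquad V_\tau=W_\tau\otimes M_\tau,
\]
where \(W_\tau\) is an irreducible complex variation and \(M_\tau\) is a constant complex Hodge structure. Let \(K\) be the center of \(\End_G(V)\). Then \(K\otimes\C\) is spanned by the projectors onto the \(V_\tau\), which preserve the Hodge decomposition. So \(K\) lies in the center of the simple algebra \(\End(A)_\Q\), and is a field. The indices \(\tau\) are its complex embeddings. In particular the \(W_\tau\) are conjugate under \(\mathrm{Aut}(\C)\). They have the same rank \(n\), the same multiplicity, and the same kernel in \(\pi_1(Z)\). The polarization gives \(\ol{W_\tau}\simeq W_\tau^\vee\).

Call \(\tau\) {\bf flat} if \(W_\tau\) has a single Hodge type, and {\bf moving} otherwise. In the moving case \(M_\tau\) has a single Hodge type, so every morphism of local systems \(V_\tau\to W_\tau\) respects \(F^1\). The largest flat subbundle of \(F^1\cV\) is the sum of the \(F^1\cV_\tau\) with \(\tau\) flat. Hence
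\begin{equation}\label{eq-mu}
\mu(A)=Nn/2,
\end{equation}
where \(N\) is the number of moving constituents, counted with multiplicity. A flat \(W_\tau\) has unitary monodromy, so there are none if the monodromy contains a non-trivial unipotent element. We also note:
\begin{equation}\label{eq-no-flat}
\text{if the \(W_\tau\) are self-dual of multiplicity one, then no \(\tau\) is flat.}
\end{equation}
Indeed, in that case each \(V_\tau=W_\tau\) is stable under complex conjugation, so it has both Hodge types.

Let \(W=W_\tau\) be moving, and let \(\fg\subseteq\End(W)\) be the image of the Lie algebra of \(G_\C\). The Hodge grading normalizes \(\fg\), so by Schur's lemma it is given by an element of \(\fg\) plus a scalar. Write \(W\) as a tensor product over the simple factors of \(\fg\). Since there are only two Hodge types, the grading is non-trivial on exactly one tensor factor. Thus
\begin{equation}\label{eq-tensor}
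W=W_0\otimes U,\qquad F^1W=F^1W_0\otimes U,
\end{equation}
where \(W_0\) is an irreducible representation of a simple factor \(\fg_0\), and \(U\) is an irreducible representation of the remaining factors. The preimage of the monodromy group in \(\mathrm{SL}(W_0)\times\mathrm{SL}(U)\) is finitely generated and linear, hence residually finite. So after passing to a cover, \(W_0\) and \(U\) are local systems.

The possible \(W_0\) were classified by Satake \cite{Sat}; see also \cite[1.3.9]{Del79}. They are listed in Table \ref{table}. There \(\fp\) denotes the \((-1,1)\)-part of \(\fg_0\), in which the Kodaira--Spencer map of \(W\) takes its values. In the last row, \(F^1W_0\) and \(W_0/F^1W_0\) are (half-)spin modules for \(\mathfrak{so}_m\), and \(\fp=\C^m\) acts by Clifford multiplication.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
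 & \(\fg_0\) & \(W_0\) & \(\dim F^1W_0\) & \(\dim\fp\)\\
\hline
(a) & \(\mathfrak{sp}_{2h}\) & standard & \(h\) & \(h(h+1)/2\)\\
(b) & \(\mathfrak{sl}_{p+q}\), \(p+q\geq3\) & standard & \(p\) & \(pq\)\\
(c) & \(\mathfrak{sl}_m\) & \(\bigwedge^j\C^m\), \(2\leq j\leq m-2\) & \(\binom{m-1}{j-1}\) & \(m-1\)\\
(d) & \(\mathfrak{so}_{2m}\) & standard & \(m\) & \(m(m-1)/2\)\\
(e) & \(\mathfrak{so}_{m+2}\) & (half-)spin, dimension \(2^{\lfloor(m+1)/2\rfloor}\) & \(\frac12\dim W_0\) & \(m\)\\
\hline
\end{tabular}
\medskip
\caption{Irreducible representations with two Hodge types.}
\label{table}
\end{table}

\subsection{Two-forms on families}

Let \(\pi:\cY\to Z\) be smooth and projective with connected fibers, and put \(V=R^1\pi_*\Q\). Call a 2-form \(\sigma\) on \(\cY\) {\bf admissible} if it vanishes on the fibers and extends holomorphically to a smooth projective compactification of \(\cY\). Such forms are closed and algebraic, and they remain admissible under pullback by morphisms of families. An admissible form defines an algebraic map
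\[
\iota:T_Z\to F^1\cV,\qquad v\mapsto\sigma(\wt v,-)|_{\cY_z},
\]
where \(\wt v\) is any local lift of \(v\in T_zZ\).

Integrating \(\sigma\) over locally constant families of 1-cycles shows that \(\iota\) is closed as a \(\cV\)-valued 1-form. Its class \([\iota]\in H^1(Z,V_\C)\) is, up to sign, the class of \(\sigma\) in the Leray spectral sequence. Reducing the equation \(\nabla\iota=0\) modulo \(F^1\) gives the symmetry of Donagi--Markman \cite{DM}:
\begin{equation}\label{eq-symmetry}
\theta(u)\iota(v)=\theta(v)\iota(u).
\end{equation}

\begin{lemma}\label{class}
If \([\iota]=0\), then \(\iota=0\). If \(\cY\) is an Abelian scheme and \(e\in\End(\cY)\otimes\C\), the same holds for \(e\iota\).
\end{lemma}

\begin{proof}
After passing to a cover, \(\pi\) has a section \(s\). If \([\iota]=0\), then \([\sigma]\) is pulled back from \(Z\), so \(\sigma-\pi^*s^*\sigma\) is exact. Holomorphic forms on a compactification inject into the cohomology of \(\cY\) \cite[\S3.2]{Del71}. Thus \(\sigma=\pi^*s^*\sigma\) and \(\iota=0\). For the second statement, write \(e=\sum c_j\varphi_j\) with \(\varphi_j\in\End(\cY)\). Then \(e\iota\) comes from the admissible form \(\sum c_j\varphi_j^*\sigma\).
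\end{proof}

In particular, the lemma applies to the components \(\iota_\tau:T_Z\to F^1\cV_\tau\) of a moving factor.

If \(X\) is projective, its symplectic form is admissible over any smooth variety mapping to \(B^\circ\). We reduce to this case by means of Tate--Shafarevich twists, as in \cite{Mar,Ver}.

\begin{lemma}\label{twist}
Let \(f:X\to B\) be a Lagrangian fibration of a primitive symplectic variety. There is a Lagrangian fibration of a projective symplectic variety which is isomorphic to \(f\) locally over \(B\), has the same sheaves \(R^if_*\Q\) with the same Hodge structures, and has the same map \(\iota\) over \(B^\circ\).
\end{lemma}

\begin{proof}
Let \(L\) be an ample line bundle on \(B\), with transition functions \(g_{\alpha\beta}\) on an open cover \(\{B_\alpha\}\). Under \(\sigma\), the forms \(f^*d\log g_{\alpha\beta}\) correspond to commuting symplectic vector fields. These extend over the singular locus by normality. They are tangent to the fibers, hence complete. Regluing the sets \(f^{-1}(B_\alpha)\) by their flows at time \(s\in\C\) gives a locally trivial deformation \((X_s,\sigma_s)\to B\). The flows preserve \(\sigma\) and act trivially on the cohomology of the fibers. It remains to find \(s\) for which \(X_s\) is projective.

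For small \(s\), the variety \(X_s\) is primitive symplectic \cite[Corollary 4.11]{BL}. The contraction of the Kodaira--Spencer class with \(\sigma\) is represented by the cocycle \(f^*d\log g_{\alpha\beta}\). So the derivative of \([\sigma_s]\) at \(0\) is, modulo \(\sigma\), a non-zero multiple of \(\ell=f^*c_1(L)\).

Let \(q_X\) be the Beauville--Bogomolov--Fujiki form and \(\omega\) a K\"ahler class. The class \(\ell\) is non-zero and isotropic, and \(q_X\) is Lorentzian on real \((1,1)\)-classes, so \(q_X(\omega,\ell)\neq0\). Hence \(q_X(\omega,\sigma_s)\) has a simple zero at \(s=0\). If \(\eta\) is a rational class close to \(\omega\), then \(q_X(\eta,\sigma_s)=0\) for some small \(s\). Now \(\eta\) is a rational \((1,1)\)-class of positive square on \(X_s\), which implies that \(X_s\) is projective \cite[Theorem 6.9]{BL}.
\end{proof}

\subsection{Examples attaining the bounds}

\begin{example}[Hilbert schemes]\label{ex-hilbert}
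Let \(S\to\bbP^1\) be a very general elliptic K3 surface with a section, and consider \(S^{[g]}\to\bbP^g\) with \(g\geq2c\). The \(j\)-map has degree 24. So there is an irreducible curve \(C\subseteq\bbP^1\times\bbP^1\), other than the diagonal, which dominates both factors and on which \(j(b)=j(b')\). Let \(Z\) be the part of the image of \(C^c\times(\bbP^1)^{g-2c}\) lying in \(B^\circ\). It has codimension \(c\), and the very general fiber over it is
\[
E_1^2\times\cdots\times E_c^2\times E_{c+1}\times\cdots\times E_{g-c}
\]
with the \(E_i\) varying independently. Each square has defect one. Equality holds both in Theorem \ref{main} and in Theorem \ref{general}(1).
\end{example}

\begin{example}[Diagonals]\label{ex-diagonal}
Let \(Y\to\bbP^c\) be a non-isotrivial Lagrangian fibration with Hodge-generic very general fiber, such as an elliptic K3 surface or a general Beauville--Mukai system \cite[\S2.3]{Var26}. Along the diagonal in the base of \(Y\times Y\) there is one moving factor. It has \(\mu=2c\) and is not simple.
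\end{example}

\begin{example}[Picard curves]\label{ex-picard}
For a general ternary quartic \(Q\), the surface \(S=\{xw^3=Q(x,y,z)\}\subseteq\bbP^3\) is a smooth K3 surface. Its plane sections define a Beauville--Mukai system on a hyper-K\"ahler sixfold. The planes \(z=\alpha y+\beta x\) form a divisor \(Z\) in the base, and cut out the Picard curves \(w^3=Q(1,y,\alpha y+\beta)\).

These curves have two moduli. This is an open condition on \(Q\), so we may check it for \(Q(1,y,z)\equiv y^4+y+zy^2\) modulo \(z^2\). At \(\alpha=\beta=0\), the derivatives of the quartic polynomial are \(y^3\) and \(y^2\). They span a complement to \(\langle y^4,y,4y^3+1\rangle\), the tangent space to the orbit of \(y^4+y\) under scaling and affine substitutions. So the Jacobians dominate the Picard modular surface \cite{Pic}. The family over \(Z\) is therefore unitary of signature \((2,1)\) over \(\Q(\sqrt{-3})\), and its defect equals \(c=1\).
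\end{example}

\section{The rank of a two-form on a moving factor}

In this section \(A\to Z\) is a single moving factor, with period map \(\cP\) and an admissible form \(\sigma\). We use the notation of \S2.

\begin{theorem}\label{dichotomy}
Let \(\tau\) be moving, and suppose that \(\iota_\tau\neq0\). Then \(\ker\iota_\tau=\ker d\cP\) at a general point of \(Z\). Moreover, if \(W_\tau=W_0\otimes U\) as in \eqref{eq-tensor}, then \(d(A)\leq\dim F^1W_0\).
\end{theorem}

We begin with the inclusion that goes back to \cite{vGV,Bak}.

\begin{lemma}\label{vertical}
If \(\tau\) is moving, then \(\ker d\cP\subseteq\ker\iota_\tau\) at a general point of \(Z\).
\end{lemma}

\begin{proof}
After passing to a cover, \(A\) is pulled back from an Abelian scheme \(A_S\) along a smooth morphism \(Z\to S\), whose fibers are the components of the fibers of \(\cP\). After shrinking \(S\), we may embed \(Z\) as a dense open subset of a smooth projective family \(\ol Z\to S\). By the birational invariance of holomorphic forms, \(\sigma\) extends to \(A_S\times_S\ol Z\).

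Restrict \(\sigma\) to \(A_s\times\ol Z_s\) and take its middle K\"unneth component. This is an element of \(H^{1,0}(A_s)\otimes H^{1,0}(\ol Z_s)\), whose contraction with a tangent vector \(v\) to \(Z_s\) is \(\iota(v)\). It is flat in \(s\), because it comes from a global cohomology class. The images of the corresponding maps \(H^1(\ol Z_s,\C)^\vee\to H^1(A_s,\C)\) therefore form a flat subbundle of \(F^1\cV\) containing \(\iota(\ker d\cP)\). Such a subbundle projects to zero in \(\cV_\tau\).
\end{proof}

The other inclusion rests on a criterion for the leaves of a foliation to be algebraic. Here \(\bbP(E)\) denotes the space of lines in \(E\).

\begin{lemma}\label{leaves}
Let \(\cE\) be an algebraic flat bundle with fiber \(E\) on a smooth connected variety \(Y\). Let \(\cL\subseteq\cE\) be an algebraic line subbundle, and let \(\varphi:\wt Y\to\bbP(E)\) be the map it defines on the universal cover. Assume that \(\varphi\) has constant rank, and that no non-zero vector field \(\xi\in\mathfrak{pgl}(E)\) satisfies \(\xi(\varphi(y))\in\im d\varphi_y\) for all \(y\). Then every leaf of the foliation \(\ker d\varphi\) on \(Y\) is algebraic, and the monodromy along it has finite image in \(\mathrm{PGL}(E)\).
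\end{lemma}

\begin{proof}
Put \(H=\mathrm{PGL}(E)\). For \(y\in\wt Y\), the image of a small neighborhood of \(y\) is a germ \(N_y\) of submanifold at \(\varphi(y)\). This germ does not change along a leaf. Let \(J_r\) be the algebraic variety of \(r\)-jets of pointed submanifolds of \(\bbP(E)\) of this dimension, with its action of \(H\). Let \(j_r(y)\in J_r\) be the jet of \(N_y\). If \(I\subseteq\fm\) are the ideal of \(N_y\) and the maximal ideal at \(\varphi(y)\), this jet is the ideal \(I+\fm^{r+1}\). The space
\[
\fs_r(y)=\{\xi\in\mathfrak{pgl}(E):\xi(I)\subseteq I+\fm^r\}
\]
depends only on \(j_r(y)\).

Fix \(y_0\). The spaces \(\fs_r(y_0)\) decrease with \(r\). Their intersection consists of the fields tangent to \(N_{y_0}\), so it is zero by analytic continuation and our assumption. Choose \(r\) with \(\fs_r(y_0)=0\), and let \(O=H\cdot j_r(y_0)\). Then \(\fs_r(y)=0\) for every \(y\in j_r^{-1}(O)\).

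The set \(j_r^{-1}(O)\) is stable under deck transformations, so it is the preimage of a subset \(Y_O\subseteq Y\), which is a union of leaves. We claim that \(Y_O\) is Zariski locally closed. Choose \'etale coordinates, an algebraic frame of \(\cE\), and an algebraic generator \(s\) of \(\cL\). Use parallel transport to view \(s\) near \(y\) as a map to \(\cE_y\). Its Taylor coefficients at \(y\) are \(\nabla^\alpha s(y)/\alpha!\), which are algebraic in \(y\). Reading them in the frame gives a morphism to \(J_r\) whose value at \(y\) lies in the orbit of \(j_r(y)\). Locally \(Y_O\) is the preimage of \(O\) under this morphism, which proves the claim.

Let \(y(t)\) be a holomorphic arc in \(j_r^{-1}(O)\). Since \(H\to O\) is a submersion, there is an arc \(h(t)\) in \(H\) with \(h(0)=1\) and \(j_r(y(t))=h(t)j_r(y(0))\). Let \(a\) be a function in the ideal \(I\) of \(N_{y(0)}\). It vanishes on \(N_{y(t)}\) for small \(t\), so \(a\circ h(t)\in I+\fm^{r+1}\). Differentiating gives \(h'(0)\in\fs_r(y(0))=0\). As \(\varphi(y(t))=h(t)\varphi(y(0))\), we get \(d\varphi(y'(0))=0\).

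This holds at every point of every arc, so \(\varphi\) is locally constant on \(j_r^{-1}(O)\). The connected components of \(Y_O\) are therefore leaves, and the leaf through \(y_0\) is algebraic. The monodromy along it fixes \(j_r(y_0)\). The stabilizer of this jet is an algebraic group whose Lie algebra lies in \(\fs_r(y_0)=0\), so it is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Pass to a cover on which \(W_0\) and \(U\) are local systems, and put \(W=W_\tau=\Hom(U^\vee,W_0)\). By Lemma \ref{class}, \([\iota_\tau]\neq0\). Composing \(\iota_\tau\) with a suitable projection \(V_\tau\to W\) gives a closed algebraic form
\[
\kappa:T_Z\to F^1\cW=\Hom(\cU^\vee,F^1\cW_0)
\]
whose class in \(H^1(Z,W)\) is non-zero.

\emph{Step 1: an extension of local systems.}
Give \(\cE=\cW_0\oplus\cU^\vee\) the connection
\[
\nabla_v(w,\lambda)=(\nabla_vw+\kappa(v)\lambda,\ \nabla_v\lambda).
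\]
It is flat because \(\kappa\) is closed. Its local system is an extension of \(U^\vee\) by \(W_0\), which is non-split because \([\kappa]\neq0\). Let \(\widehat G\subseteq\GL(E)\) be the Zariski closure of its monodromy. The kernel of the action of \(\widehat G\) on \(W_0\oplus U^\vee\) is a subrepresentation of \(W\). If it were zero, then \(\widehat G\) would be reductive and the extension would split. Hence \(\widehat G\) contains the whole vector group \(W\).

Let \(Y=\bbP(\cU^\vee)\), pull back \(\cE\) to \(Y\), and let \(\cL\) be the line spanned by \((0,\lambda)\) at the point \((z,[\lambda])\). Shrink \(Y\) so that the associated map \(\varphi\) has constant rank. This does not change the monodromy group. The formula for \(\nabla\) shows the following at \((z,[\lambda])\):
\begin{enumerate}
\item[(i)] the image of \(d\varphi\) lies in \(\Hom(\cL,(F^1\cW_0\oplus\cU^\vee)/\cL)\);
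\item[(ii)] the kernel of \(d\varphi\) consists of the horizontal lifts of those \(v\in T_zZ\) with \(\kappa(v)\lambda=0\).
\end{enumerate}

\emph{Step 2: there are no infinitesimal symmetries.}
Let \(\fs\subseteq\mathfrak{gl}(E)\) be the space of elements whose vector fields are everywhere tangent to the image of \(\varphi\). It contains the scalars. It is normalized by the monodromy, and hence by \(\widehat G\). An element \(\nu\in W\subseteq\mathfrak{gl}(E)\) sends \((0,\lambda)\) to \((\nu\lambda,0)\), and \(\nu\lambda\) can be any vector of \(W_0\). Since \(F^1W_0\neq W_0\), (i) shows that \(W\not\subseteq\fs\). By irreducibility, \(\fs\cap W=0\).

Let \(\xi=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\epsilon\end{smallmatrix}\right)\in\fs\), in block form with respect to \(W_0\oplus U^\vee\). For every \(\nu\in W\), the element \([\nu,[\nu,\xi]]=-2\nu\gamma\nu\) lies in \(\fs\cap W\), so it vanishes. This forces \(\gamma=0\). Now \([\nu,\xi]=\nu\epsilon-\alpha\nu\) lies in \(\fs\cap W\) for every \(\nu\), so \(\alpha\) and \(\epsilon\) are the same scalar. Subtracting this scalar leaves \(\beta\in\fs\cap W=0\). Thus \(\fs\) consists of scalars, and Lemma \ref{leaves} applies.

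\emph{Step 3: conclusion.}
Each leaf of \(\ker d\varphi\) is algebraic, and the projective monodromy of \(\cE\) along it is finite. So the monodromy of \(W=\Hom(U^\vee,W_0)\) along it is finite. All constituents of \(V_\C\) have the same kernel, so the monodromy of \(V\) along the leaf is finite too. Hence \(\cP\) is constant on the leaf. By (ii), for general \((z,[\lambda])\) we obtain
\[
\ker\iota_\tau\subseteq\{v\in T_zZ:\kappa(v)\lambda=0\}\subseteq\ker d\cP.
\]
By Lemma \ref{vertical} the three spaces are equal. The middle one is the kernel of a linear map to \(F^1W_0\), so \(d(A)\leq\dim F^1W_0\).
\end{proof}

\section{Classification of the moving factors}

\subsection{Factors on which the form has large rank}

Keep the setting of \S3. Let \(\rho(A)\) be the generic rank of the sum of the \(\iota_\tau\) over all moving \(\tau\). By Theorem \ref{dichotomy},
\begin{equation}\label{eq-rho}
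\rho(A)=0\quad\text{or}\quad\rho(A)=d(A).
\end{equation}

\begin{proposition}\label{large-rank}
If \(\rho(A)>\mu(A)/2\), then \(A\) is Hodge-generic, or \(A\) is unitary of signature \((p,q)\) with \(\rho(A)\leq p\). In all cases, \(\delta(A)\leq\mu(A)-\rho(A)\).
\end{proposition}

\begin{proof}
We always have \(\delta(A)\leq\mu(A)/2\) and \(\rho(A)\leq\mu(A)\), so the second statement follows from the first.

Assume that \(\rho(A)>\mu(A)/2\), and put \(d=d(A)=\rho(A)\). Choose a moving \(\tau\) with \(\iota_\tau\neq0\), and write \(W=W_\tau=W_0\otimes U\). By \eqref{eq-mu} and Theorem \ref{dichotomy},
\begin{equation}\label{eq-numerics}
\tfrac14N\dim U\dim W_0<d\leq\dim F^1W_0<\dim W_0.
\end{equation}
If \(W\) is self-dual, then so is \(W_0\), and \(\dim F^1W_0=\frac12\dim W_0\). This forces \(N=\dim U=1\). If \(W\) is not self-dual, then complex conjugation pairs off the moving constituents, so \(N\) is even. This forces \(N=2\) and \(\dim U=1\).

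In both cases \(W=W_0\) has multiplicity one, and the only moving constituents are \(W\) and \(W^\vee\). The Kodaira--Spencer map of \(W\) therefore embeds \(T_zZ/\ker d\cP\) into \(\fp\). In particular, \(d\leq\dim\fp\).

\emph{Case 1: \(W\) is self-dual.}
By \eqref{eq-no-flat} we have \(V_\C=W\), so \(W\) is symplectic. By \eqref{eq-numerics}, \(n<4d\leq4\dim\fp\). We go through Table \ref{table}. Rows (b) and (d) are not symplectic. Row (c) is symplectic only when \(m=2j\) with \(j\geq3\) odd. Then \(n=\binom{2j}{j}\geq4(2j-1)\), which is excluded.

Row (e) is symplectic only when \(m\equiv1,2,3\pmod8\). The cases \(m\leq3\) already appear in row (a), and \(n\geq4m\) for \(m\geq11\). This leaves \(m=9\) and \(m=10\), where \(n=32\) and so \(d\geq9\). The subspace \(T_zZ/\ker d\cP\subseteq\C^m\) then contains orthonormal vectors \(e_1,e_2,e_3\). By the Clifford relations, the maps \(\theta(e_i)\) are invertible, and the operators \(C_i=\theta(e_1)^{-1}\theta(e_i)\) satisfy \(C_2C_3=-C_3C_2\). On the other hand, \eqref{eq-symmetry} gives
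\[
\iota(e_i)=C_i\iota(e_1),\qquad C_2\iota(e_3)=C_3\iota(e_2).
\]
Hence \(\iota(e_1)=0\), which contradicts \(\ker\iota=\ker d\cP\).

Only row (a) remains. Thus \(G=\Sp(V)\), and \(A\) is Hodge-generic.

\emph{Case 2: \(W\) is not self-dual.}
Now \eqref{eq-numerics} reads \(n/2<d\leq\dim F^1W\). This excludes rows (a), (d) and (e). In row (c) we have \(n\geq\binom m2\geq2(m-1)\geq2d\), which is also excluded. So we are in row (b), with \(p>q\) and \(d\leq p\).

All constituents have multiplicity one, so \(\End(A)_\Q=\End_G(V)=K\). This field is CM because \(W\) is not self-dual. The signature is \((p,q)\) at the place of \(\tau\). It is definite at the other places, since they are flat.

The Lie algebra of \(G_\C\) surjects onto \(\mathfrak{sl}(W_{\tau'})\) for every embedding \(\tau'\). If the same simple ideal acted at two different places, the corresponding constituents would be isomorphic or dual to each other, which they are not. So \(G\) is the full special unitary group. Since \(\Hg(A)\) lies between \(G\) and the unitary group, \(A\) is unitary of signature \((p,q)\).
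\end{proof}

\subsection{Proof of the main theorem}

We prove a statement about Abelian schemes, which will also cover singular fibers.

\begin{theorem}\label{abstract}
Let \(A\to Z\) be an Abelian scheme with an admissible form whose map \(\iota\) is generically injective. Put \(c=\dim A-\dim Z\), where \(\dim A\) is the relative dimension. Then the conclusions of Theorems \ref{main} and \ref{moduli} hold for \(A\).
\end{theorem}

\begin{proof}
Pass to a cover and choose an isogeny \(A_0\times\cdots\times A_k\to A\) as in \eqref{eq-decomposition}. The form restricts to an admissible form on each \(A_i\), and the resulting maps \(\iota_i\) are the components of \(\iota\). Injectivity gives \(\dim Z\leq\sum_i\rk\iota_i\), that is,
\begin{equation}\label{eq-corank}
\sum_{i=0}^k(\dim A_i-\rk\iota_i)\leq c.
\end{equation}
For \(i\geq1\), the flat part of the Hodge bundle of \(A_i\) has rank \(\dim A_i-\mu(A_i)\). Hence \(\rk\iota_i\leq\rho(A_i)+\dim A_i-\mu(A_i)\), and
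\[
\sum_{i=1}^k\bigl(\mu(A_i)-\rho(A_i)\bigr)\leq c.
\]
Proposition \ref{large-rank} now gives \(\sum\delta(A_i)\leq c\). If \(\mu(A_i)>c\), then \(0<\mu(A_i)-c\leq\rho(A_i)\leq\mu(A_i)\), and \(\rho(A_i)=d(A_i)\) by \eqref{eq-rho}. This is the conclusion of Theorem \ref{moduli}.

It remains to split off the Hodge-generic factors. Let \(A_i\) be one, and let \(V_i\subseteq V\) be its first cohomology at a very general point. The Lie algebra of \(\Hg(A)\) has the form \(\fs\oplus\fs'\), where \(\fs\simeq\mathfrak{sp}(V_i)\) and \(\fs'\) acts trivially on \(V_i\). Write \(x+x'\) for the element giving the Hodge grading, normalized to have eigenvalues \(\pm\frac12\) on \(V_\C\).

By Table \ref{table}, the only non-trivial irreducible representation of \(\fs\) which can occur in \(V\) is \(V_i\). Since \(x\) has both eigenvalues \(\pm\frac12\) on \(V_{i,\C}\), the element \(x'\) acts by zero on \(\Hom_\fs(V_i,V)_\C\). So \(\Hom_\fs(V_i,V)\) consists of morphisms of Hodge structures, and is one-dimensional. Thus \(\fs\) acts trivially on the other factors, and \(\Sp(V_i)\) is a direct factor of \(\Hg(A)\).
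\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{moduli}]
By Lemma \ref{twist} we may assume that \(X\) is projective. After passing to a cover of the smooth locus of \(Z\), the family \(X\times_BZ\) has a section. It is then an Abelian scheme on which \(\sigma\) is admissible. The map \(\iota\) is injective, because \(\sigma\) is non-degenerate and the fibers are Lagrangian. Now apply Theorem \ref{abstract}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Part (1) and the first sentence of (2) follow from the definition of \(\delta\). If \(X\) is primitive, the variation \(R^1f_*\Q\) on \(B^\circ\) is irreducible by a lemma of Voisin; see \cite[Lemma 5]{Bak}. The monodromy of \(B^\circ\) preserves \(A_0\) and permutes the moving factors. So if \(f\) is not isotrivial, then \(A_0=0\) and the permutation action is transitive. All the \(A_i\) then have dimension \(g/k\), which proves (2).

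For (3), consider a moving factor \(A\) with \(\mu(A)=Nn/2\leq2\). Its constituents are self-dual, since either \(N=1\), or \(n=2\) and \(G\) acts on each of them through \(\mathrm{SL}_2\). If they have multiplicity one, then \(\dim A=\mu(A)\) by \eqref{eq-no-flat}. In that case \(A\) is an Abelian surface or a Hodge-generic elliptic curve. Otherwise \(N=n=2\), and there is a single moving constituent, of multiplicity two. The only non-compact factor of \(G(\mathbb{R})\) is then isogenous to \(\SU(1,1)\). In particular, every moving factor which is not Hodge-generic has defect at least one, and (3) follows from Theorem \ref{main}.
\end{proof}

\subsection{Singular fibers}

\begin{proof}[Proof of Theorem \ref{singular}]
By Lemma \ref{twist} we may assume that \(X\) is projective. By a theorem of Matsushita, every component of every fiber is Lagrangian of dimension \(g\); see \cite[Theorem 2.10]{KL}.

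We first show that \(b_1(X_z)\leq2g\), so that \(\dim A\leq g\). For a small neighborhood \(D\) of \(z\) we have \(H^1(X_z,\Q)=H^1(f^{-1}D,\Q)\). Since \(X\) is smooth, this group injects into \(H^1(f^{-1}D^\circ,\Q)\), where \(D^\circ=D\cap B^\circ\). A class vanishing on a smooth fiber restricts there to \(f^*\beta\) for some \(\beta\in H^1(D^\circ,\Q)\). After shrinking \(D\), a general germ of \(g\)-dimensional submanifold through a point of \(X_z\) is finite and surjective over \(D\). Our class vanishes on this germ, so \(\beta=0\) by transfer. Thus \(H^1(X_z,\Q)\) injects into the first cohomology of a smooth fiber.

By Theorem \ref{abstract}, it now suffices to construct an admissible form on \(A\) with \(\iota\) injective. Pass to a cover of the smooth locus of \(Z\) so that the \(R^if_*\Q\) are local systems on \(Z\), and so that the reduced family of fibers has a simultaneous resolution \(\bigsqcup_j\cY_j\to Z\). We may assume that each \(\cY_j\to Z\) has connected fibers and a section. The pullback of \(\sigma\) to \(\cY_j\) is admissible. Its map \(\iota_j\) is injective, because a vector orthogonal to a Lagrangian subspace lies in that subspace.

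Let \(P_j\) be the Albanese scheme of \(\cY_j\). For both families, the Leray piece \(H^1(Z,R^1)\) is the kernel of restriction from \(H^2\) to a fiber, modulo \(H^2(Z)\). The Albanese map thus induces an isomorphism of mixed Hodge structures on this piece. The class of \(\sigma\) lies in its part \(F^2W_2\). By strictness, it comes from a holomorphic 2-form on a compactification of \(P_j\) which vanishes on the fibers. By Lemma \ref{class}, this form has the same map \(\iota_j\). Summing these forms gives an admissible form on \(P=\prod_jP_j\) with \(\iota=(\iota_j)\).

For each \(i\), the kernel of \(H^i(X_z)\to\bigoplus_jH^i(\cY_{j,z})\) is \(W_{i-1}\) \cite[8.2.5]{Del74}. For \(i=1\), this gives an isogeny \(P\sim A\times P'\) in which the cohomology of \(A\) is the image of \(R^1f_*\Q\). For \(i=2\), it shows that \([\sigma]\) vanishes on \(X_z\), since \(H^2(X)\) is pure. So \([\iota]\) comes from \(H^1(Z,R^1f_*\C)\), and its component along \(P'\) is zero. By Lemma \ref{class}, the component of \(\iota\) along \(P'\) is zero. Its component along \(A\) is therefore injective.
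\end{proof}

\section{Fibrations with general transcendental lattice}

Assume that \(X\) is projective and primitive, with \(\End_{\mathrm{Hdg}}(T)=\Q\). Pass to a cover of \(Z\) as in the proof of Theorem \ref{main}, so that each \(A_i\) maps to \(X\).

\begin{lemma}\label{all-or-none}
Let \(A\) be a moving factor, and let \(Z'\subseteq Z\) be a smooth connected subvariety. The restrictions of the forms \(\iota_\tau\) to \(Z'\) are either all zero or all non-zero.
\end{lemma}

\begin{proof}
The space \(H^1(Z',V)\) is the summand of \(H^2(A|_{Z'},\Q)\) on which multiplication by an integer \(m\) acts as \(m\). It is a mixed Hodge structure on which \(K\) acts by morphisms. Pulling back from \(X\) and projecting gives a \(K\)-linear morphism of mixed Hodge structures
\[
T\otimes_\Q K\to H^1(Z',V).
\]
Since \(T\) is irreducible with \(\End_{\mathrm{Hdg}}(T)=\Q\), its kernel has the form \(T\otimes K'\) for a subspace \(K'\subseteq K\). By \(K\)-linearity, \(K'\) is \(0\) or \(K\). So the morphism is injective or zero. If \(e_\tau\in K\otimes\C\) is the idempotent of \(\tau\), it sends \(\sigma\otimes e_\tau\) to \(\pm[\iota_\tau]\). We conclude by Lemma \ref{class}.
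\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let \(A=A_i\) be a moving factor. Apply Lemma \ref{all-or-none} to a component of a general fiber of its period map. Together with Lemma \ref{vertical}, it shows that every \(\iota_\tau\), flat or moving, vanishes on \(\ker d\cP\). Applying Lemma \ref{all-or-none} to \(Z\) itself, and using Theorem \ref{dichotomy}, we get \(\rk\iota_i=\rho(A)\).

Suppose that \(A\) is not Hodge-generic and that \(\rho(A)>\mu(A)/2\). By Proposition \ref{large-rank}, \(A\) is unitary of some signature \((p,q)\). By Lemma \ref{all-or-none}, the component of \(\iota_i\) in the moving constituent with \(\dim F^1=q\) is non-zero. Theorem \ref{dichotomy} then gives \(\rho(A)\leq q<\mu(A)/2\), a contradiction. Hence \(\rk\iota_i\leq\frac12\dim A_i\) for every moving factor which is not Hodge-generic. Inequality \eqref{eq-corank} becomes
\[
(\dim A_0-\rk\iota_0)+\frac12\sum_{\delta(A_i)>0}\dim A_i\leq c.
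\]
This proves (1).

For (2) we must show that \(\iota_0=0\). We use the Kuga--Satake argument of \cite{vGV}. The hypothesis forces \(t\geq5\), and the Hodge group of \(T\) is \(\mathrm{SO}(T)\) by Zarhin's theorem \cite{Zar}. Suppose that \(\iota_0\neq0\), and let \(\ol Z\) be a smooth projective compactification of \(Z\). The rational map \(A_0\times\ol Z\dashrightarrow X\) then gives an embedding of Hodge structures
\[
T\hookrightarrow H^1(A_0,\Q)\otimes H^1(\ol Z,\Q).
\]
So \(\mathfrak{so}(T)\) is an ideal in the Lie algebra of the Hodge group of \(A_0\times\mathrm{Alb}(\ol Z)\). The component of the Hodge grading in this ideal has three eigenvalues on the irreducible representation \(T_\C\). Hence \(T_\C\) cannot occur in \(H^1(\ol Z,\C)\), and \(\mathfrak{so}(T)\) must act non-trivially on \(H^1(A_0,\C)\). For this grading, the representations with two Hodge types are the (half-)spin representations of Table \ref{table}(e). Therefore
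\[
2g\geq2\dim A_0\geq2^{\lfloor(t-1)/2\rfloor},
\]
contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{BCFN21}

\bibitem[And92]{And} Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992).

\bibitem[ACZ20]{ACZ} Y.~Andr\'e, P.~Corvaja, and U.~Zannier, \emph{The Betti map associated to a section of an abelian scheme}, Invent. Math. 222 (2020).

\bibitem[Bak22]{Bak} B.~Bakker, \emph{A short proof of a conjecture of Matsushita}, arXiv:2209.00604.

\bibitem[BL22]{BL} B.~Bakker and C.~Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. 790 (2022).

\bibitem[BT25]{BT} B.~Bakker and J.~Tsimerman, \emph{Functional transcendence of periods and the geometric Andr\'e--Grothendieck period conjecture}, Forum Math. Sigma 13 (2025).

\bibitem[BCFN21]{BCFN} D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, and J.~Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

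\bibitem[Del70]{Del70} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[Del74]{Del74} P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[Del79]{Del79} P.~Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. 33, Part 2, 1979.

\bibitem[Del87]{Del87} P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in Discrete groups in geometry and analysis, Progr. Math. 67, 1987.

\bibitem[DM96]{DM} R.~Donagi and E.~Markman, \emph{Cubics, integrable systems, and Calabi--Yau threefolds}, Israel Math. Conf. Proc. 9, 1996.

\bibitem[Gao20]{Gao} Z.~Gao, \emph{Generic rank of Betti map and unlikely intersections}, Compos. Math. 156 (2020).

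\bibitem[vGV16]{vGV} B.~van Geemen and C.~Voisin, \emph{On a conjecture of Matsushita}, Int. Math. Res. Not. (2016), no.~10.

\bibitem[KL25]{KL} L.~Kamenova and C.~Lehn, \emph{Non-hyperbolicity of holomorphic symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique 9 (2025), Article 22.

\bibitem[KLM23]{KLM} Y.-J.~Kim, R.~Laza, and O.~Martin, \emph{Isotrivial Lagrangian fibrations of compact hyper-K\"ahler manifolds}, arXiv:2312.15147.

\bibitem[Mar14]{Mar} E.~Markman, \emph{Lagrangian fibrations of holomorphic-symplectic varieties of \(K3^{[n]}\)-type}, in Algebraic and complex geometry, Springer Proc. Math. Stat. 71, 2014.

\bibitem[Pic83]{Pic} \'E.~Picard, \emph{Sur des fonctions de deux variables ind\'ependantes analogues aux fonctions modulaires}, Acta Math. 2 (1883).

\bibitem[Sat67]{Sat} I.~Satake, \emph{Symplectic representations of algebraic groups satisfying a certain analyticity condition}, Acta Math. 117 (1967).

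\bibitem[Var25]{Var25} E.~Varvak, \emph{The monodromy of compact Lagrangian fibrations}, arXiv:2504.21740.

\bibitem[Var26]{Var26} E.~Varvak, \emph{The Mumford--Tate group of a very general Lagrangian fiber}, arXiv:2610.02481.

\bibitem[Ver15]{Ver} M.~Verbitsky, \emph{Degenerate twistor spaces for hyperk\"ahler manifolds}, J. Geom. Phys. 91 (2015).

\bibitem[Zar83]{Zar} Yu.~G.~Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. 341 (1983).

\end{thebibliography}

\end{document}
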